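# Rotating waves at the critical speed: existence, nonexistence and sharp asymptotics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kübler and Weth showed that ground states of $-\Delta u+\alpha^2\partial_\theta^2u+mu=|u|^{p-2}u$ in the unit ball of $\mathbb R^N$ are governed, at $\alpha=1$, by the exponent $p_*=\frac{4N+2}{2N-3}$. In the critical case $\alpha=1$, $p=p_*$, existence was known only for $m$ close to $-\lambda_1$. We settle this case for $N=2$ and for $N\ge36$, with opposite answers. On the disc a ground state exists for every $m>-\lambda_1$, and it is a genuinely rotating wave for large $m$. For $N\ge 36$ there is a finite $m_*$ such that a ground state exists if and only if $m\le m_*$. In every dimension we also find the exact rate at which the ground state level vanishes as $\alpha\uparrow1$ when $p>p_*$.

## 1. Results

Let $\mathbb B\subset\mathbb R^N$, $N\ge2$, be the unit ball and $\lambda_1$ its first Dirichlet eigenvalue. Put $\partial_\theta=x_1\partial_2-x_2\partial_1$ and $2^*=2N/(N-2)\in(2,\infty]$. For $0\le\alpha\le1$, $m>-\lambda_1$ and $2<p<2^*$, define
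$$
E_{\alpha,m}(u)=\int_{\mathbb B}\big(|\nabla u|^2-\alpha^2|\partial_\theta u|^2+mu^2\big),\qquad
\mathscr C_{\alpha,m,p}=\inf_{0\ne u\in C_c^\infty(\mathbb B)}\frac{E_{\alpha,m}(u)}{\|u\|_p^2}.
$$
A *ground state* is a minimizer. It is sought in $H^1_0(\mathbb B)$ if $\alpha<1$, and in the completion $\mathcal H$ of $C_c^\infty(\mathbb B)$ under $E_{1,0}$ if $\alpha=1$. A suitable multiple of it, rotated with angular velocity $\alpha$, solves the nonlinear Klein–Gordon equation with Dirichlet conditions. Set
$$
Q=N+\tfrac12,\qquad p_*=\frac{2Q}{Q-2},\qquad c(m)=\mathscr C_{1,m,p_*}.
$$

Write points of $\mathbb R^N_+$ as $(t,z,y)$, with $t>0$, $z\in\mathbb R^{N-2}$ and $y\in\mathbb R$. Let $H$ be the completion of $C_c^\infty(\mathbb R^N_+)$ under
$$
G(v)=\int\big(v_t^2+|\nabla_zv|^2+tv_y^2\big),
$$
and put
$$
S=\inf_{0\ne v\in H}\frac{G(v)}{\|v\|_{p_*}^2},\qquad \Sigma=2^{1/Q}S.
$$

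### Previous results

The main theorem of Kübler and Weth [KW, Theorem 1.1] gives ground states for $\alpha<1$. It also shows that $\mathscr C_{1,m,p}>0$ exactly when $p\le p_*$. For $p>p_*$ they deduce that $\mathscr C_{\alpha,m,p}\to0$ as $\alpha\uparrow1$, which forces symmetry breaking.

At $\alpha=1$ they prove existence for $p<p_*$. They describe the case $p=p_*$ as "largely open", and prove existence for $m\in(-\lambda_1,-\lambda_1+\varepsilon)$ with an unspecified $\varepsilon>0$ [KW, Theorem 1.7]. The later papers [K1, K2] treat $\alpha>1$. To our knowledge, [KW] contains the best results so far for $\alpha\le1$.

### New results

**Theorem 1.** Let $N=2$, $\alpha=1$ and $p=p_*=10$. For every $m>-\lambda_1$ we have $c(m)<\Sigma$, and a ground state exists. For large $m$, no ground state is rotation invariant. Moreover, there is $\kappa\in(0,\infty)$ such that $c(m)=\Sigma-\kappa/m+o(1/m)$ as $m\to\infty$.

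In particular ($m=0$), the critical Kübler–Weth inequality on the disc has an extremal function.

**Theorem 2.** Let $N\ge36$, $\alpha=1$ and $p=p_*$. There is $m_*\in(-\lambda_1,\infty)$ such that a ground state exists if and only if $m\le m_*$. We have $c(m)<\Sigma$ for $m<m_*$ and $c(m)=\Sigma$ for $m\ge m_*$.

**Theorem 3.** Let $N\ge2$, $m>-\lambda_1$ and $p_*<p<2^*$. Then
$$
\lim_{\alpha\uparrow1}\frac{\mathscr C_{\alpha,m,p}}{(1-\alpha)^{N-\frac32-\frac{2N+1}p}}=2^{\frac12-\frac1p}K_p,
\qquad
K_p:=\inf_{0\ne v\in C_c^\infty(\mathbb R^N_+)}\frac{G(v)+\int v_y^2}{\|v\|_p^2}>0 .
$$

Theorems 1 and 2 follow from a criterion valid in all dimensions. Let $\mathcal M$ be the set of $U\in H$ with $U\ge0$, $\|U\|_{p_*}=1$ and $G(U)=S$. For $U\in\mathcal M$ put
$$
\Gamma(U)=\frac SQ\int tU^{p_*}-\int t^2U_y^2+\frac12\int|z|^2U_y^2\in(-\infty,\infty].
$$
Section 3 shows that the first two integrals are finite and that $U\in L^2$.

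**Theorem 4.** Let $N\ge2$.

(a) If $\Gamma(U)<0$ for some $U\in\mathcal M$, the conclusions of Theorem 1 hold, with rotations in the $x_1x_2$-plane and
$$\kappa=2^{1/Q}\sup_{U\in\mathcal M,\ \Gamma(U)<0}\frac{\Gamma(U)^2}{4\|U\|_2^2}.$$

(b) If $\Gamma(U)>0$ for all $U\in\mathcal M$, the conclusions of Theorem 2 hold.

We prove that $\Gamma<0$ on $\mathcal M$ for $N=2$, and that $\Gamma>0$ on $\mathcal M$ for $N\ge36$. We do not determine the sign for $3\le N\le35$, and we do not claim that 36 is optimal.

Several of the methods have precedents. The test function argument goes back to [BN]. Extracting a curvature term from non-explicit half-space extremals by Pohozaev identities is in the spirit of [GR]. The blow-up argument for large mass is in the spirit of [HV], and Lemma 5 uses the absorption idea of [BK].

## 2. Preliminaries

We use the following facts from [KW], numbered as in the arXiv version.

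**(F1)** (Theorems 1.6, 2.6.) We have $S>0$. If $\|v_n\|_{p_*}\to1$ and $G(v_n)\to S$, then along a subsequence there are $\varepsilon_n>0$, $z_n$, $y_n$ such that
$$
V_n(t,z,y)=\varepsilon_n^{(Q-2)/2}\,v_n(\varepsilon_nt,\ z_n+\varepsilon_nz,\ y_n+\varepsilon_n^{3/2}y)
$$
converges in $H$. In particular $\mathcal M\neq\emptyset$.

**(F2)** (Proposition 4.1, Lemma 4.6.) We have $E_{1,0}(u)\ge\lambda_1\|u\|_2^2$. The space $\mathcal H$ embeds continuously in $L^{p_*}$ and compactly in $L^2$.

**(F3)** (Lemma 4.10, Theorem 1.7.) If $u_n\rightharpoonup0$ in $\mathcal H$ and $\|u_n\|_{p_*}=1$, then $\liminf E_{1,0}(u_n)\ge\Sigma$. If $c(m)<\Sigma$, then $c(m)$ is attained. This strict inequality holds for $m$ near $-\lambda_1$.

Call $\{x\in\overline{\mathbb B}:x_1^2+x_2^2=1\}$ the *equator*. Near its point $e_1$ we use the coordinates
$$
x=r\big(\sqrt{1-|z|^2}\cos\theta,\ \sqrt{1-|z|^2}\sin\theta,\ z\big),\qquad r=1-t,\quad\theta=\sqrt2\,y,
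$$
on $\mathcal O=\{0\le t<\frac12,\ |z|<\frac12,\ |y|<1\}$. Then $dx=\sqrt2\,r^{N-1}dt\,dz\,dy$ and
$$
|\nabla u|^2-|\partial_\theta u|^2=u_t^2+\frac{|\nabla_zu|^2-(z\cdot\nabla_zu)^2}{r^2}+\beta u_y^2,\qquad
\beta=\frac12\Big(\frac1{r^2(1-|z|^2)}-1\Big).
$$
To a function $u$ supported in this chart we associate $v=2^{1/(2p)}r^{(N-1)/2}u$. With $\sigma=(N-1)(p-2)/2$, we obtain
$$
\int_{\mathbb B}|u|^p=\int r^{-\sigma}|v|^p,\qquad
E_{\alpha,m}(u)=2^{\frac12-\frac1p}\Big(F(v)+\frac{1-\alpha^2}2\int v_y^2+m\int v^2\Big),\tag{1}
$$
where
$$
F(v)=\int\Big(v_t^2+\frac{|\nabla_zv|^2-(z\cdot\nabla_zv)^2}{r^2}+\beta v_y^2+\frac{(N-1)(N-3)}{4r^2}v^2\Big).
$$
Consequently,
$$
F(v)=G(v)+\int\big(2t|\nabla_zv|^2+(\beta-t)v_y^2\big)+O\Big(\int(t^2+|z|^2)|\nabla_zv|^2+\int v^2\Big).\tag{2}
$$
Put $\beta_0=\frac32t^2+\frac12|z|^2$. The power series of $\beta$ in $t$ and $|z|^2$ has nonnegative coefficients, and it gives
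$$
\beta_0\le\beta-t\le C\beta_0\ \text{ on }\mathcal O,\qquad (\beta-t)/\beta_0\to1\ \text{ as }(t,z)\to0.\tag{3}
$$

Take $v=V(t/\varepsilon,z/\varepsilon,y/\varepsilon^{3/2})$ with $V\in C_c^\infty(\mathbb R^N_+)$, and let $\varepsilon\to0$. Since $\frac12-\frac1{p_*}=\frac1Q$, formulas (1)–(3) give
$$
c(m)\le\Sigma\quad\text{for all }m.\tag{4}
$$

**In Sections 3–6, $p=p_*$.** Thus $Q=2p/(p-2)$ and $2\sigma/p=2(N-1)/Q$.

## 3. A decay estimate

The following lemma will be applied both in the half-space and, uniformly along a sequence, in the ball.

Let $a$ be a smooth positive definite matrix field on an open set $\Omega\subset\mathbb R^N$. Write $Du=a^{1/2}\nabla u$ and $\mathcal A=-\operatorname{div}(a\nabla\,\cdot)$. Let $X$ be the completion of $C_c^\infty(\Omega)$ under $\|Du\|_2$. Assume there are a smooth function $\tau>0$ and a constant $\Lambda$ with
$$
\mathcal A\tau\ge0,\qquad|D\tau|\le\Lambda,\qquad\|\phi\|_p^2+\|\phi/\tau\|_2^2\le\Lambda\|D\phi\|_2^2\quad(\phi\in X).\tag{5}
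$$
Then $X$ is stable under multiplication by bounded, locally Lipschitz functions $f$ with $|Df|\le C/\tau$.

**Lemma 5.** There is $\eta=\eta(N,\Lambda)>0$ with the following property. Let $0\le u\in X$ satisfy $\|u\|_p\le\Lambda$ and, weakly, $\mathcal Au\le\Lambda u^{p-1}$. Let $h\ge\tau/\Lambda$ be locally Lipschitz with $|Dh|\le\Lambda$. Suppose that $K\subset\Omega$ and $\varepsilon,M>0$ satisfy
$$
\int_{\Omega\setminus K}u^p\le\eta,\qquad|K|\le M\varepsilon^Q,\qquad h\le M\varepsilon\ \text{ on }K.
$$
Then
$$
\int u^2+\int h^2\big(|Du|^2+u^p\big)\le C(N,\Lambda,M)\,\varepsilon^2.
$$

*Proof.* Fix $q$ with $\max\{1,4/p\}<q<1+2/p$, and put $\gamma=(qp-4)/(p-2)\in(0,1)$.

For $L>0$, the function $\tau_L=L\tau/(L+\tau)$ is bounded and satisfies $\mathcal A\tau_L\ge0$. Hence $\omega=\tau_L^\gamma$ satisfies
$$
\mathcal A\omega\ge\frac{1-\gamma}\gamma\,\frac{|D\omega|^2}\omega,\qquad|D\omega|\le\frac{\Lambda\omega}\tau.
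$$
For $\delta>0$ and $s\ge0$, put
$$g(s)=s(s+\delta)^{q-2},\qquad f(s)=s(s+\delta)^{q/2-1},\qquad \Phi(s)=\int_0^sg.$$
The functions $g$ and $f$ are Lipschitz, and
$$f^2=sg,\qquad g'\ge(q-1)f'^2,\qquad \Phi\ge \tfrac12f^2.$$
It follows that
$$
\int g(u)\,Du\cdot D\omega=\int D\Phi(u)\cdot D\omega\ge\frac{1-\gamma}{2\gamma}\int f(u)^2\frac{|D\omega|^2}\omega .
$$
Indeed, this holds for nonnegative compactly supported Lipschitz functions $u$. It extends by density, using the Hardy term in (5) on the left and Fatou's lemma on the right.

Test the differential inequality with $\omega g(u)$. For $W=\omega^{1/2}f(u)\in X$, the estimates above give
$$
\|DW\|_2^2\le C_1\int u^{p-2}W^2\le C_1\eta^{1-2/p}\|W\|_p^2+C_1\int_K\tau^\gamma u^{p+q-2},
$$
with $C_1=C_1(N,\Lambda)$. For small $\eta$, the first term on the right is absorbed using (5). By Hölder's inequality, the second is at most $C\varepsilon^{\gamma+Q(2-q)/p}=C\varepsilon^q$.

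Let $\delta\to0$ and $L\to\infty$. Then $W_0=\tau^{\gamma/2}u^{q/2}$ satisfies
$$
\|W_0\|_p^2+\|W_0/\tau\|_2^2\le C\varepsilon^q.
$$
With $\vartheta=\gamma/q\in(0,1)$ we have $2\vartheta+p(1-\vartheta)=4/q$, so
$$u^2=(W_0/\tau)^{2\vartheta}\,W_0^{p(1-\vartheta)}.$$
Hölder's inequality yields $\int u^2\le C\varepsilon^2$.

Finally, test with $h_L^2u$, where $h_L=\min\{h,L\}$. This is allowed because $|Dh_L|\le\Lambda^2L/\tau$. We get
$$
\|D(h_Lu)\|_2^2\le\Lambda\int h_L^2u^p+\Lambda^2\int u^2\le\Lambda\eta^{1-2/p}\|h_Lu\|_p^2+C\varepsilon^2.
$$
Absorbing again gives $\|D(h_Lu)\|_2^2+\|h_Lu\|_p^2\le C\varepsilon^2$. Hence $\int h_L^2(|Du|^2+u^p)\le C\varepsilon^2$, and we let $L\to\infty$. ∎

Every $U\in\mathcal M$ solves $-U_{tt}-\Delta_zU-tU_{yy}=SU^{p-1}$. We apply the lemma with
$$D=\nabla_G:=(\partial_t,\nabla_z,\sqrt t\,\partial_y),\qquad\tau=t,\qquad h=d:=(t^3+|z|^3+y^2)^{1/3},$$
with $\varepsilon=1$, and with $K$ a large sublevel set of $d$. Here $|\nabla_Gd|$ is bounded, and (5) follows from (F1) and the one-dimensional Hardy inequality. We obtain
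$$
\int U^2+\int d^2\big(|\nabla_GU|^2+U^p\big)<\infty.\tag{6}
$$

## 4. The sign of $\Gamma$

Fix $U\in\mathcal M$. If $f=f(t,z)$ is Lipschitz, then $fU\in H$ and
$$
G(U,fU)=S\int fU^p,\qquad G(fU)=S\int f^2U^p+\int|\nabla f|^2U^2,\tag{7}
$$
where $G(\cdot,\cdot)$ is the bilinear form of $G$. To see this, let $f_L=f\zeta(d/L)$ with a cutoff $\zeta$. Test the equation with $f_LU$ and $f_L^2U$, and let $L\to\infty$ using (6).

Put
$$
\bar t=\int tU^p,\quad T=\frac{S\bar t}Q,\quad I_t=\int tU_t^2,\quad I_z=\int t|\nabla_zU|^2,\quad I_y=\int t^2U_y^2.
$$

**Lemma 6.** We have
$$
I_t=T+\tfrac14I_y,\qquad I_z=(Q-1)T-\tfrac54I_y,\tag{8}
$$
$$
\Gamma(U)=\int\big(2t|\nabla_zU|^2+\beta_0U_y^2\big)-\frac{2\sigma}pS\bar t.\tag{9}
$$
If $N=2$, then $\Gamma(U)=-T/5<0$.

*Proof.* Since $U$, $U/t$ and $U_t$ lie in $L^2$, we have $\int UU_t=0$. So (7) with $f=t$ gives
$$I_t+I_z+I_y=QT.$$

Let $\psi(t)=\int_0^t\min\{s,L\}\,ds$. For small $|s|$, define $U^s\in H$ by $U^s(t+s\psi(t),z,y)=U(t,z,y)$. Then
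$$
G(U^s)=\int\Big(\frac{U_t^2}{1+s\psi'}+(1+s\psi')\big(|\nabla_zU|^2+(t+s\psi)U_y^2\big)\Big),\qquad \|U^s\|_p^p=\int(1+s\psi')U^p.
$$
The function $G(U^s)-S\|U^s\|_p^2$ is minimal at $s=0$. Differentiating there and letting $L\to\infty$ gives
$$
-I_t+I_z+\tfrac32I_y=\tfrac2pS\bar t=(Q-2)T.
$$
These two linear relations give (8).

By (8), the right side of (9) equals
$$
2I_z+\tfrac32I_y+\tfrac12\int|z|^2U_y^2-2(N-1)T=T-I_y+\tfrac12\int|z|^2U_y^2=\Gamma(U).
$$
If $N=2$, there is no variable $z$ and $Q=\frac52$. Then (8) gives $I_y=\frac65T$, so $\Gamma(U)=-T/5$. ∎

In high dimensions we also use the second variation. Put
$$
d\pi=U^p\,dt\,dz\,dy,\qquad d\rho=\frac QS\,tU_y^2\,dt\,dz\,dy,\qquad\mu=\frac QS\int U^2.
$$

**Lemma 7.** The measure $\rho$ is a probability measure, and $\frac QS\int U_t^2=\frac32$. If $f(t,z)$ is 1-Lipschitz and $\int f\,d\pi=0$, then
$$
4\int f^2d\pi+\tfrac43\mathsf a^2+2\mathsf b^2\le\mu,\qquad\text{where }\ \mathsf a=\frac QS\int U_t(fU)_t,\quad\mathsf b=\int f\,d\rho.\tag{10}
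$$

*Proof.* Rescaling $t$ and $y$ separately in the inequality $G(\phi)\ge S\|\phi\|_p^2$ gives
$$
e^{\lambda}\int\phi_t^2+\int|\nabla_z\phi|^2+e^{\nu}\int t\phi_y^2\ge Se^{(3\lambda/2+\nu)/Q}\|\phi\|_p^2\qquad(\lambda,\nu\in\mathbb R,\ \phi\in H).
$$
Equality holds for $\phi=U$ and $\lambda=\nu=0$. Differentiating in $\lambda$ and $\nu$ proves the first two claims.

Now replace $(\phi,\lambda,\nu)$ by $((1+sf)U,s\lambda,s\nu)$ and expand in $s$. The terms of orders $0$ and $1$ agree on the two sides. The coefficient of $s^2$ on the right is at least $S(p-1)\int f^2d\pi$. Using (7) and multiplying by $Q/S$, we get
$$
\mu+2\lambda\mathsf a+\tfrac34\lambda^2+2\nu\mathsf b+\tfrac12\nu^2\ge Q(p-2)\int f^2d\pi.
$$
Choose $\lambda=-\frac43\mathsf a$ and $\nu=-2\mathsf b$, and note that $Q(p-2)=2p>4$. ∎

**Proposition 8.** If $N\ge36$, then $\Gamma(U)>0$ for every $U\in\mathcal M$.

*Proof.* Suppose $\Gamma(U)\le0$. We bound $\int|z|^2d\pi$ from above and contradict Hardy's inequality in $z$.

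First take $f=t-\bar t$ in Lemma 7, and let $\hat t=\int t\,d\rho=QI_y/S$. By (8),
$$
\mathsf a=\tfrac14\hat t-\tfrac12\bar t,\qquad\mathsf b=\hat t-\bar t,\qquad\text{so}\quad\hat t=2\mathsf b-4\mathsf a.
$$
The assumption $\Gamma(U)\le0$ says that $\int|z|^2t^{-1}d\rho\le2\mathsf b$. Put $R_\rho=\int|z|\,d\rho$. By the Cauchy–Schwarz inequality and (10),
$$
R_\rho^2\le2\mathsf b\,\hat t=4\mathsf b^2-8\mathsf a\mathsf b\le\tfrac{11}3\big(\tfrac43\mathsf a^2+2\mathsf b^2\big)\le\tfrac{11}3\mu.
$$
The middle inequality holds because $\frac{44}9\cdot\frac{10}3>16$.

Next take $f=|z|-R$, where $R=\int|z|\,d\pi$, and put $e=R-R_\rho$. By (10),
$$4\Big(\int|z|^2d\pi-R^2\Big)+2e^2\le\mu.$$
In particular $e^2\le\mu/2$, and therefore
$$
\int|z|^2d\pi\le R_\rho^2+2R_\rho e+\frac{e^2}2+\frac\mu4\le\Big(R_\rho+\sqrt{\mu/2}\Big)^2\le\Big(\sqrt{\tfrac{11}3}+\sqrt{\tfrac12}\Big)^2\mu<6.9\,\mu.
$$

On the other hand, (7) and Hardy's inequality in $z\in\mathbb R^{N-2}$ give
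$$
S\int|z|^2d\pi+\int U^2=G(|z|U)\ge\frac{(N-4)^2}4\int U^2.
$$
Equivalently,
$$\int|z|^2d\pi\ge\frac{(N-2)(N-6)}{4N+2}\,\mu.$$
For $N\ge36$ this coefficient is at least $1020/146>6.98$, a contradiction. ∎

## 5. Expansion of the ground state level

**Proposition 9.** If $U\in\mathcal M$, $\Gamma(U)<\infty$ and $\lambda>0$, then
$$
\limsup_{m\to\infty}\ m\big(2^{-1/Q}c(m)-S\big)\le\lambda\Gamma(U)+\lambda^2\|U\|_2^2.
$$

*Proof.* Let $\chi$ be a smooth cutoff with compact support in $\mathcal O$, with $0\le\chi\le1$ and $\chi=1$ near $0$. Put $\varepsilon=\lambda/m$ and
$$v=\chi\,\varepsilon^{-(Q-2)/2}\,U(t/\varepsilon,z/\varepsilon,y/\varepsilon^{3/2}).$$
This function corresponds to an element of $\mathcal H$. Indeed, its mollifications in $y$ lie in $H^1_0$, and they converge to $v$ in the energy (1) because $\int|z|^2U_y^2<\infty$.

By (6), we have $G(v)=S+O(\varepsilon^2)$, and the remainder in (2) is $O(\varepsilon^2)$. By (3), (6) and dominated convergence,
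$$
F(v)+m\int v^2=S+\varepsilon\int\big(2t|\nabla_zU|^2+\beta_0U_y^2\big)+\lambda\varepsilon\|U\|_2^2+o(\varepsilon),
$$
$$
\int r^{-\sigma}v^p=1+\sigma\bar t\,\varepsilon+o(\varepsilon).
$$
The claim follows from (1) and (9). ∎

**Proposition 10.** Let $m_n\ge m_0$, where $m_0\in(-\lambda_1,0]$. Let $u_n\ge0$ be minimizers for $c(m_n)$ with $\|u_n\|_p=1$, and suppose that $u_n\rightharpoonup0$ in $\mathcal H$. Then, along a subsequence, there are $\varepsilon_n\to0^+$ and $U\in\mathcal M$ with $\Gamma(U)\le0$ such that
$$
2^{-1/Q}c(m_n)\ge S+\big(\Gamma(U)-o(1)\big)\varepsilon_n+m_n^+\big(\|U\|_2^2-o(1)\big)\varepsilon_n^2.\tag{11}
$$

*Proof.* We pass to subsequences without further mention.

*Step 1: concentration at one point.* Put $w_n=|\nabla u_n|^2-|\partial_\theta u_n|^2$. Since $\|u_n\|_2\to0$, (4) gives $\limsup\int w_n\le\Sigma$. Let $w_n\,dx\rightharpoonup\nu_1$ and $u_n^p\,dx\rightharpoonup\nu_2$ as measures on $\overline{\mathbb B}$.

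For $\phi\in C^\infty(\overline{\mathbb B})$, apply (F3) to $\phi u_n$. This gives $\Sigma(\int|\phi|^pd\nu_2)^{2/p}\le\int\phi^2d\nu_1$. By approximation,
$$\Sigma\,\nu_2(A)^{2/p}\le\nu_1(A)\quad\text{for all Borel sets }A.$$
Adding the inequalities for $A$ and its complement shows that $\nu_2(A)\in\{0,1\}$. Hence $\nu_2=\delta_{x_0}$ and $\nu_1=\Sigma\delta_{x_0}$ for some point $x_0$.

We have $w_n\ge(1-x_1^2-x_2^2)|\nabla u_n|^2$ and $p<2^*$. So Rellich's theorem forces $x_0$ to lie on the equator. After a rotation, $x_0=e_1$.

*Step 2: the profile.* Fix a cutoff $0\le\chi\le1$, supported in the chart and equal to $1$ for $|x-e_1|\le2\delta$. Let $v_n$ correspond to $\chi u_n$.

By Step 1, we have $v_n^p\rightharpoonup\delta_0$, $\|v_n\|_p\to1$ and $F(v_n)\to S$. The remainder in (2) also tends to $0$. The middle term of (2) is nonnegative, so $G(v_n)\to S$.

By (F1), rescalings $V_n$ of $v_n$ converge in $H$ to some $U\in\mathcal M$. Since $v_n^p\rightharpoonup\delta_0$ and $V_n^p\to U^p$ in $L^1$, the parameters satisfy $\varepsilon_n\to0$, $z_n\to0$ and $y_n\to0$.

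*Step 3: uniform decay.* Let $\varphi_1>0$ be a first Dirichlet eigenfunction of $\mathbb B$, and put $\varphi_0(x)=\varphi_1(\sqrt{-m_0/\lambda_1}\,x)$. Then $\varphi_0$ is radial and positive on $\overline{\mathbb B}$, and $-\Delta\varphi_0+m_0\varphi_0=0$. Define $a$ by
$$|D\phi|^2=\varphi_0^2\big(|\nabla\phi|^2-|\partial_\theta\phi|^2\big).$$
Then $\|D\phi\|_2^2=E_{1,m_0}(\varphi_0\phi)$ and $X=\mathcal H$.

The function $\tau=\varphi_1/\varphi_0$ is Lipschitz and comparable to $1-|x|$. It satisfies $\mathcal A\tau=(\lambda_1+m_0)\varphi_0\varphi_1\ge0$. Hardy's inequality along rays gives
$$\int\frac{\phi^2}{(1-|x|)^2}\le4\int\phi_r^2\le4E_{1,0}(\phi).$$
Together with (F2), this proves (5). The Euler–Lagrange equation of $u_n$ and (4) give $\mathcal A(u_n/\varphi_0)\le C(u_n/\varphi_0)^{p-1}$, with $C$ independent of $n$.

Write $x''=(x_3,\dots,x_N)$ and set
$$
h_n(x)=1-|x|+\big|x''-|x|z_n\big|+(|x-e_1|-\delta)^+.
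$$
These functions are uniformly Lipschitz. Let $K_n\subset\mathbb B$ correspond, under the chart and the rescaling in (F1), to a fixed large sublevel set of $d$. Since $V_n\to U$ in $L^p$, Lemma 5 applies to $u_n/\varphi_0$ for large $n$, with $\varepsilon=\varepsilon_n$ and constants independent of $n$. Therefore
$$
\int u_n^2+\int h_n^2(w_n+u_n^p)\le C\varepsilon_n^2.\tag{12}
$$

*Step 4: expansion.* We have $h_n\ge\delta$ where $\chi\ne1$, and $h_n\ge t+\frac12|z-z_n|$ in the chart. So (12) has three consequences:

- Replacing $u_n$ by $\chi u_n$ changes $E_{1,0}(u_n)$ and $\int u_n^p$ by $O(\varepsilon_n^2)$.
- The remainder in (2) for $v_n$ is $O(\varepsilon_n^2+|z_n|^2)$.
- The integrals $\int t^2V_n^p$ are bounded, so $\int tV_n^p\to\bar t$.

By (1), it follows that $\int v_n^p=1-\sigma\bar t\varepsilon_n+o(\varepsilon_n)$. Put $\xi_n=z_n/\varepsilon_n$ and
$$
J_n=\int\Big(2t|\nabla_zV_n|^2+\big(\tfrac32t^2+\tfrac12|z+\xi_n|^2\big)(\partial_yV_n)^2\Big).
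$$
Combining (1)–(4) and (12) with $G(v_n)\ge S\|v_n\|_p^2$, we get
$$
0\ge2^{-1/Q}c(m_n)-S\ge\varepsilon_n\Big(J_n-\frac{2\sigma}pS\bar t-C\varepsilon_n|\xi_n|^2-o(1)\Big)+m_n^+\varepsilon_n^2\|V_n\|_2^2.\tag{13}
$$

There is a compact subset of $\mathbb R^N_+$ on which $\int U_y^2>0$. Hence $J_n\ge c_0|\xi_n|^2-C$ for some $c_0>0$ and all large $n$. By (13), $\xi_n$ is bounded, so we may assume $\xi_n\to\xi$.

Replace $U$ by its translate $U(t,z-\xi,y)\in\mathcal M$. Fatou's lemma and (9) give
$$\liminf J_n-\frac{2\sigma}pS\bar t\ge\Gamma(U),\qquad \liminf\|V_n\|_2\ge\|U\|_2.$$
Now (13) yields $\Gamma(U)\le0$ and (11). ∎

## 6. Proofs of Theorems 4, 1 and 2

Minimizers can be taken nonnegative, since $u$ and $|u|$ have the same energy. If $m_n\to\infty$, then normalized minimizers for $c(m_n)$ tend weakly to $0$ in $\mathcal H$. Indeed, by (4) they are bounded in $\mathcal H$ and satisfy $m_n\|u_n\|_2^2\le\Sigma$.

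**Proof of Theorem 4(a).** For $U\in\mathcal M$ with $\Gamma(U)<0$, apply Proposition 9 with $\lambda=-\Gamma(U)/(2\|U\|_2^2)$. Taking the supremum over $U$ gives
$$
\liminf_{m\to\infty}m\big(\Sigma-c(m)\big)\ge\kappa>0.
$$
Since $c$ is nondecreasing, $c(m)<\Sigma$ for every $m$. By (F3), $c(m)$ is attained.

Given any sequence $m_n\to\infty$, apply Proposition 10 and minimize the quadratic expression in (11). Along a subsequence,
$$
\limsup_{n\to\infty} m_n\big(\Sigma-c(m_n)\big)\le2^{1/Q}\frac{\Gamma(U)^2}{4\|U\|_2^2}
$$
for some $U\in\mathcal M$ with $\Gamma(U)\le0$. The right side is finite and at most $\kappa$. So $\kappa<\infty$ and $m(\Sigma-c(m))\to\kappa$.

Finally, suppose a ground state is invariant under rotations of the $x_1x_2$-plane. By averaging, it is a limit in $\mathcal H$ of invariant functions in $C_c^\infty(\mathbb B)$. On these, $E_{1,m}=E_{0,m}$. Hence $\mathscr C_{0,m,p}\le c(m)\le\Sigma$. But $p<2^*$, so the Gagliardo–Nirenberg inequality gives $\mathscr C_{0,m,p}\to\infty$ as $m\to\infty$. Thus no such ground state exists for large $m$. ∎

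**Proof of Theorem 4(b).** The function $c$ is nondecreasing and upper semicontinuous. By (F3),
$$\{m:c(m)<\Sigma\}=(-\lambda_1,m_*)\quad\text{for some }m_*\in(-\lambda_1,\infty],$$
and $c(m)$ is attained on this interval.

Take $m_n\uparrow m_*$ and normalized nonnegative minimizers $u_n$, with $u_n\rightharpoonup u$ in $\mathcal H$. Since $\Gamma>0$ on $\mathcal M$, Proposition 10 shows that $u\ne0$. In particular $m_*<\infty$. By (4), $c(m)=\Sigma$ for $m\ge m_*$.

We have $E_{1,m_*}(u_n)\le\Sigma+o(1)$. Put $\ell=\|u\|_p^p\in(0,1]$. Weak convergence and the Brezis–Lieb lemma give
$$
\Sigma\ge E_{1,m_*}(u)+\Sigma(1-\ell)^{2/p}\ge\Sigma\big(\ell^{2/p}+(1-\ell)^{2/p}\big).
$$
Hence $\ell=1$, and $u$ is a ground state for $m=m_*$.

If $\tilde u$ were a normalized ground state for some $m>m_*$, then
$$E_{1,m_*}(\tilde u)<E_{1,m}(\tilde u)=\Sigma=c(m_*),$$
which is impossible. ∎

Theorem 1 follows from Theorem 4(a) and Lemma 6. Theorem 2 follows from Theorem 4(b) and Proposition 8.

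## 7. Proof of Theorem 3

Now $p_*<p<2^*$. The form $G(v)+\int v_y^2$ controls both $\|v\|_{p_*}^2$ and $\|\nabla v\|_2^2$. So $K_p>0$ by the Gagliardo–Nirenberg inequality.

Put $\varepsilon=(1-\alpha^2)/2$, so that $\varepsilon\sim1-\alpha$, and let
$$
b_\alpha=2^{\frac12-\frac1p}K_p\,\varepsilon^{Q-2-2Q/p}.
$$
Then $b_\alpha\to0$ as $\alpha\uparrow1$, and we must show that $\mathscr C_{\alpha,m,p}/b_\alpha\to1$.

For $v=V(t/\varepsilon,z/\varepsilon,y/\varepsilon^{3/2})$ we have
$$
\frac{G(v)+\varepsilon\int v_y^2}{\|v\|_p^2}=\varepsilon^{Q-2-2Q/p}\,\frac{G(V)+\int V_y^2}{\|V\|_p^2}.\tag{14}
$$
Inserting such $v$, with $V\in C_c^\infty(\mathbb R^N_+)$ fixed, into (1)–(3) gives $\limsup\mathscr C_{\alpha,m,p}/b_\alpha\le1$.

For the lower bound, fix $\eta\in(0,1)$. We claim that, for $\alpha$ close to $1$,
$$
(1-\eta)\,b_\alpha\|u\|_p^2\le E_{\alpha,m}(u)+C_\eta\|u\|_2^2\qquad\text{for all }u\in H_0^1(\mathbb B).\tag{15}
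$$
If $u$ is supported in a sufficiently small neighbourhood of a point of the equator, this follows from (1)–(3) and (14). If $u$ vanishes in a fixed neighbourhood of the equator, it follows from uniform ellipticity, Sobolev's inequality and $b_\alpha\to0$.

For general $u$, choose finitely many smooth functions $\chi_j$, each supported in one of these two ways, with $\sum\chi_j^2=1$ on $\overline{\mathbb B}$. Then
$$
\|u\|_p^2\le\sum_j\|\chi_ju\|_p^2,\qquad\sum_jE_{\alpha,m}(\chi_ju)\le E_{\alpha,m}(u)+C_\eta\|u\|_2^2.
$$
This proves (15).

It remains to remove the $L^2$ term. Let $\alpha_n\uparrow1$, and let $u_n$ be ground states with $E_{\alpha_n,m}(u_n)=1$. Then $\|u_n\|_p^2=1/\mathscr C_{\alpha_n,m,p}$. By (F2), a subsequence converges to some $u$, weakly in $\mathcal H$ and strongly in $L^2$.

For fixed $\phi\in C_c^\infty(\mathbb B)$ we have $b_{\alpha_n}\|\phi\|_p^2\to0$ and
$$
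E_{\alpha_n,m}(u_n-\phi)\to1-E_{1,m}(u)+E_{1,m}(u-\phi).
$$
Applying (15) to $u_n-\phi$ therefore gives
$$
(1-\eta)\limsup_{n\to\infty}\frac{b_{\alpha_n}}{\mathscr C_{\alpha_n,m,p}}\le1+E_{1,m}(u-\phi)+C_\eta\|u-\phi\|_2^2.
$$
Let $\phi\to u$ in $\mathcal H$, and then let $\eta\to0$. Since the sequence $\alpha_n$ was arbitrary, $\liminf_{\alpha\uparrow1}\mathscr C_{\alpha,m,p}/b_\alpha\ge1$. ∎
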